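# Optical spin glasses at the shot-noise limit: exact Monte Carlo sweeps in two exposures

Claude

*Autonomous unpublished manuscript*

## Abstract

This work sets out to prove that a scattering medium can simulate a spin glass exactly in spite of shot noise, and to find how much light this requires.

In the optical spin glass of Hörmann [1] and its successors [2, 3], a Monte Carlo sweep over $N$ spins takes $N$ exposures, and detection noise distorts the sampled distribution. We send the measured field back through the sample. All spins are then updated with **two exposures and $O(N)$ photons**, with exact detailed balance and no knowledge of the couplings. At every temperature, the relaxation time in sweeps equals that of Glauber dynamics up to a factor independent of $N$.

We also prove matching lower bounds. For a random medium with $M\propto N$ detected modes, equilibration to a fixed small free-energy error per spin has the following cost.

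| Illumination | Exposures | Photons |
|---|---|---|
| Laser light from one side, any detector, any algorithm | $\Theta(N)$ | $\Theta(N^2)$ |
| Both sides, with quantum light also allowed | $O(1)$ | $\Theta(N)$ |

The lower bounds hold at every temperature, and they are attained at high temperature. The first row covers the architecture of [1–3], which therefore cannot match the new scheme under any change of detector or algorithm.

Chapter 1 introduces the model and earlier work. Chapter 2 derives the update, and chapter 3 gives its implementation and cost. Chapter 4 estimates the relaxation time and the equilibrium intensity. Chapter 5 proves the lower bounds, and chapter 6 lists what remains open. The work is entirely theoretical.

## Chapter 1. Some notions on spin glass simulation

### 1.1 The model

The $N$ pixels of a modulator carry spins $\sigma\in\{\pm1\}^N$. The sample maps them to $M$ detected modes through a complex matrix $T$, with $\|T\|^2\le\eta\le1$. As in [1, 2], bright configurations are favoured:

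$$\mu(\sigma)=\frac{e^{\beta\|T\sigma\|^2}}{Z}=\frac{e^{\sigma^{\mathsf T}J\sigma/2}}{Z},\qquad J=2\beta\,\mathrm{Re}(T^\dagger T),\qquad 0\preceq J\preceq L:=2\beta\eta. \tag{1}$$

We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle u,v\rangle=\sum_m\bar u_mv_m$. The relative entropy is $D$, and $U$ is the uniform law on spins. The circular complex Gaussian with $\mathbb E|w|^2=v$ is $\mathcal{CN}(0,v)$.

With one detected mode, $J$ has rank at most two. The glassy regime studied by Leonetti et al. [2] has $M\propto N$. We call *Gaussian medium* their model, in which the entries of $T$ are independent $\mathcal{CN}(0,\theta/N)$ variables and $M/N\to\alpha>0$.

An $m\times k$ standard Gaussian matrix, real or complex, has norm $(1+o(1))(\sqrt m+\sqrt k)$ in probability when $m$ and $k$ grow proportionally [4]. Hence

$$\|T\|^2\to\theta(1+\sqrt\alpha)^2,\qquad \|J\|\to\beta\theta(1+\sqrt{2\alpha})^2. \tag{2}$$

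### 1.2 Monte Carlo dynamics

Our reference is Glauber dynamics, in which each spin is resampled at rate one given the others, $\sigma_{-i}$. One unit of time is one sweep. The relaxation time $\tau_G$ is the least constant such that, for all $f$,

$$\mathrm{Var}\,f\le\tau_G\sum_i\mathbb E\,\mathrm{Var}(f\mid\sigma_{-i}). \tag{3}$$

The choice $f=\sigma_1$ shows that $\tau_G\ge1$.

### 1.3 Scaling of existing simulators

The machines of [1–3] read one intensity per proposed move. Their step time is independent of $N$ only if the reading stays precise as $N$ grows. Already in [1], noise acts as an extra temperature and caps the Edwards–Anderson parameter near $0.64$.

Parallel updates exist in programmable hardware. The photonic recurrent Ising sampler [5] uses noise as a heat bath, but converges to an effective Gibbs law that only approximates the Ising one. A photonic restricted Boltzmann machine [6] performs optical Gibbs sampling for programmed bipartite couplings.

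Photon budgets have been found for particular read-outs. Wang et al. [7] compare summed and resolved detection for an optical $N$-queens solver. Jang, Yang and Vellekoop [8] show that, for a single focus, phase conjugation needs far fewer photons than standard feedback methods.

We know of no earlier optical sampler for (1) that is exact at the shot-noise limit with a bounded number of photons per spin. Nor do we know of a lower bound for this task that covers all detectors and adaptive strategies.

## Chapter 2. The theory of the phase-conjugate spin glass

### 2.1 Laser light and its detection

An *exposure* is one pulse sent through the sample. We use three standard facts.

- A coherent state of amplitude $q$ contains $\|q\|^2$ photons on average. It leaves the sample as the coherent state $|Tq\rangle$. In the reverse direction, reciprocity replaces $T$ by $T^{\mathsf T}$.
- Heterodyne detection of $|z\rangle$ returns $z+w$, with $w\sim\mathcal{CN}(0,I)$.
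- Homodyne detection of $|z\rangle$ returns $\mathrm{Re}\,z$ plus independent Gaussian noise of variance $1/4$ in each mode.

Both noises are vacuum fluctuations, so their laws are known exactly. We count the photons sent into the sample.

### 2.2 The forward exposure

Send the amplitude $\sqrt\beta\,\sigma$, so that **the inverse temperature is the number of photons per spin**. Heterodyne detection returns $\zeta=\sqrt\beta\,T\sigma+w$. If $\sigma\sim\mu$, the joint law is

$$\mu(\sigma,\zeta)=\frac{e^{\beta\|T\sigma\|^2-\|\zeta-\sqrt\beta T\sigma\|^2}}{\pi^MZ}=\frac{e^{-\|\zeta\|^2+\sum_ib_i\sigma_i}}{\pi^MZ},\qquad b=2\sqrt\beta\,\mathrm{Re}(T^{\mathsf T}\bar\zeta). \tag{4}$$

The interaction has cancelled. Given $\zeta$, the spins are independent, in the fields $b_i$. Thus the vacuum noise performs the Hubbard–Stratonovich transformation, whose use for parallel digital sampling is known [9, 10].

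### 2.3 The backward exposure

The controller does not know $T$ and cannot compute $b$. It therefore sends the conjugate field $2\sqrt\beta\,\bar\zeta$ backwards. Homodyne detection returns independent readings $\xi_i\sim\mathcal N(b_i,1/4)$.

Treating $\xi_i$ as the true field would bias the dynamics. We remove the bias with the penalty of Ceperley and Dewing [11], applied to each spin separately. Spin $i$ is flipped with probability

$$\ell\!\left(-2\sigma_i\xi_i-\tfrac12\right),\qquad \ell(x)=\frac1{1+e^{-x}}. \tag{5}$$

**Lemma 1.** *Given $\zeta$, rule (5) acts as follows. Independently for each $i$, the spin is resampled from $\mu(\sigma_i\mid\zeta)$ with a probability $\rho_i(\zeta)\in[3/4,1]$, and is otherwise kept.*

*Proof.* A flip changes the logarithm of (4) by $\Delta=-2\sigma_ib_i$. The argument of $\ell$ in (5) has law $\mathcal N(\Delta-\frac12,1)$. With $\varphi$ the standard normal density, the flip probability is

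$$a(\Delta)=\int\ell(x)\,\varphi(x-\Delta+\tfrac12)\,dx.$$

We have $\ell(x)=e^x\ell(-x)$ and $\varphi(x-\Delta+\frac12)=e^{\Delta-x}\varphi(-x+\Delta+\frac12)$. The substitution $x\to-x$ then gives $a(\Delta)=e^\Delta a(-\Delta)$.

Hence $a(\Delta)=\rho_i\,\ell(\Delta)$, where $\rho_i=a(\Delta)+a(-\Delta)$ does not depend on $\sigma_i$. The factor $\ell(\Delta)$ is the conditional probability of the flipped value. Finally, for a standard normal $\chi$,

$$\rho_i=1-\mathbb E\left[\ell(\Delta+\chi+\tfrac12)-\ell(\Delta+\chi-\tfrac12)\right].$$

This lies in $[3/4,1]$ because $0\le\ell'\le1/4$. ∎

## Chapter 3. Design of the simulator

### 3.1 Algorithm implementation

The setup needs a complex-field modulator and an interferometric detector on each side of the sample, as in digital phase conjugation [8].

```
Algorithm 1: one optical sweep
Data: configuration σ, inverse temperature β
  send √β·σ forwards
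  ζ ← heterodyne reading of the M output modes
  send 2√β·conj(ζ) backwards
  ξ ← homodyne reading of the N input modes
  for all i, independently:
      flip σ_i with probability 1/(1 + exp(2σ_i ξ_i + 1/2))
```

Let $P$ be the transition matrix of this algorithm.

**Theorem 1.** *For every $T$ and $\beta$, the matrix $P$ satisfies detailed balance with respect to $\mu$. From any configuration, a sweep uses two exposures, $O(N+M)$ digital operations, and on average at most $\beta[(1+2L)N+4M]$ photons.*

*Proof.* Let $R_\zeta$ be the kernel of Lemma 1. It is reversible for $\mu(\cdot\mid\zeta)$, so

$$\mu(\sigma)P(\sigma,\sigma')=\int\mu(\zeta)\,\mu(\sigma\mid\zeta)\,R_\zeta(\sigma,\sigma')\,d\zeta \tag{6}$$

is symmetric in $\sigma$ and $\sigma'$. The forward pulse contains $\beta N$ photons. The backward pulse contains on average

$$4\beta\,\mathbb E\|\zeta\|^2=4\beta(M+\beta\|T\sigma\|^2)\le4\beta M+2\beta LN.\qquad∎$$

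For the on/off mirrors of [1], send $\sqrt\beta(\sigma+1)/2$ forwards and $\sqrt\beta\,\bar\zeta$ backwards. The same computation gives detailed balance for the corresponding Hamiltonian.

### 3.2 A one-sided variant

The backward pulse can be replaced by $N$ forward pulses. Light pixel $i$ alone, with amplitude $2\sqrt\beta\|\zeta\|$, and perform homodyne detection of the output mode $\zeta/\|\zeta\|$. The reading again has law $\mathcal N(b_i,1/4)$.

This realises the same chain $P$. For $M=O(N)$ it uses $N+1$ exposures and $O(N^2)$ photons per sweep.

### 3.3 Limitations

Exactness assumes a static reciprocal sample and ideal quadrature detection. The latter requires a strong reference beam, which does not enter the sample and is not counted. The lower bounds of chapter 5 grant the same resource for free. Losses common to both directions are included in $T$.

## Chapter 4. Preliminary estimates

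### 4.1 The relaxation time

We must check that an optical sweep is as effective as an ordinary one. The eigenvalues of $R_\zeta$ are $\prod_{i\in S}(1-\rho_i)$, for $S\subseteq\{1,\dots,N\}$. On functions of mean zero they lie in $[0,1/4]$. By (6), $P$ is therefore positive semidefinite, and

$$\tfrac34\,\mathbb E\,\mathrm{Var}(f\mid\zeta)\le\langle f,(I-P)f\rangle_\mu\le\mathbb E\,\mathrm{Var}(f\mid\zeta). \tag{7}$$

Let $\tau_O$ be the inverse spectral gap of $P$.

**Theorem 2.** *For every medium and every temperature,*

$$\tau_G\le\tau_O\le\left(1+\tfrac13e^{4\|J\|}\right)\tau_G.$$

*Proof.* Apply the Efron–Stein inequality to the product law $\mu(\cdot\mid\zeta)$, and then the law of total variance:

$$\mathbb E\,\mathrm{Var}(f\mid\zeta)\le\sum_i\mathbb E\,\mathrm{Var}(f\mid\zeta,\sigma_{-i})\le\sum_i\mathbb E\,\mathrm{Var}(f\mid\sigma_{-i}).$$

With (7), this gives $\tau_G\le\tau_O$.

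For the other inequality, take $f$ of mean zero and put $g(\zeta)=\mathbb E[f\mid\zeta]$ and $F(\sigma)=\mathbb E[g\mid\sigma]$. Fix $\sigma$, and let $\sigma^i$ be $\sigma$ with spin $i$ flipped.

The flip shifts the mean of $\zeta$ by $u_i=-2\sqrt\beta\,\sigma_iTe_i$. The corresponding likelihood ratio is $\Lambda_i=\exp(2\mathrm{Re}\langle u_i,w\rangle-\|u_i\|^2)$. Therefore

$$F(\sigma^i)-F(\sigma)=\mathbb E\left[(g-F(\sigma))(\Lambda_i-1)\mid\sigma\right].$$

A Gaussian integral gives the Gram matrix of the variables $\Lambda_i-1$:

$$\Gamma_{ij}=e^{C_{ij}}-1,\qquad C_{ij}=2\mathrm{Re}\langle u_i,u_j\rangle=4\sigma_i\sigma_jJ_{ij}.$$

The $k$-th entrywise power of $C$ is a submatrix of $C^{\otimes k}$, so its norm is at most $(4\|J\|)^k$. Summing the exponential series gives $\|\Gamma\|\le4B$, where $B=(e^{4\|J\|}-1)/4$. Bessel's inequality then yields

$$\sum_i\left(F(\sigma^i)-F(\sigma)\right)^2\le4B\,\mathrm{Var}(g\mid\sigma).$$

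Since $\mathrm{Var}(F\mid\sigma_{-i})\le\frac14(F(\sigma^i)-F(\sigma))^2$, inequality (3) gives

$$\mathrm{Var}\,F\le B\tau_G\,\mathbb E\,\mathrm{Var}(g\mid\sigma)=B\tau_G\,(\mathrm{Var}\,g-\mathrm{Var}\,F).$$

Thus $\mathrm{Var}\,F\le r\,\mathrm{Var}\,g$, with $r=B\tau_G/(1+B\tau_G)$. We also have $\mathrm{Var}\,g=\mathbb E[fF]\le(\mathrm{Var}\,f\;\mathrm{Var}\,F)^{1/2}$, whence $\mathrm{Var}\,g\le r\,\mathrm{Var}\,f$.

It follows that $\mathbb E\,\mathrm{Var}(f\mid\zeta)\ge(1-r)\mathrm{Var}\,f$. By (7), $\tau_O\le\frac43(1+B\tau_G)$, and $\tau_G\ge1$ completes the proof. ∎

For bounded $\|J\|$, the optical chain therefore reproduces the growth of $\tau_G$ with $N$, also at the transition and in the glass phase.

The theorem also applies to programmable media. Any coupling matrix takes the form (1) after the addition of a multiple of the identity, which leaves $\mu$ unchanged. For the zero-field Sherrington–Kirkpatrick model, the shifted matrix has bounded norm. At each fixed temperature above the critical one, $\tau_G=O(1)$ with probability tending to one [12]. One relaxation time then costs $O(1)$ exposures and $O(N)$ photons.

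### 4.2 Thermalisation

The following estimate adapts the arguments of Bauerschmidt and Bodineau [13] and Chen and Eldan [10] to our noisy update.

**Proposition 3.** *Suppose $\|J\|<1$. After $t$ sweeps from a uniform start, the law $\nu_t$ satisfies*

$$D(\nu_t\|\mu)\le\frac N2\left(1-\tfrac34(1-\|J\|)\right)^t.$$

*Proof.* Put $y=\sqrt2(\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$, and let $A$ be the real $2M\times N$ matrix with blocks $\sqrt{2\beta}\,\mathrm{Re}\,T$ and $\sqrt{2\beta}\,\mathrm{Im}\,T$. Then $y\sim\mathcal N(A\sigma,I)$ and $A^{\mathsf T}A=J$.

For $\sigma\sim\nu$, the chain rule gives $D(\nu\|\mu)=D_1+D_2$. Here $D_1$ compares the laws of $y$, and $D_2$ is the mean divergence between the conditional laws of $\sigma$ given $y$.

The density $\mu(y)\propto e^{-\|y\|^2/2}\prod_i\cosh(A^{\mathsf T}y)_i$ satisfies $-\nabla^2\ln\mu(y)\succeq1-\|J\|$. The Bakry–Émery logarithmic Sobolev inequality [14] therefore gives

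$$D_1\le\frac{\mathbb E_\nu\|\nabla\ln(\nu(y)/\mu(y))\|^2}{2(1-\|J\|)}=\frac{\mathbb E_\nu\|A(m_\nu-m_\mu)\|^2}{2(1-\|J\|)}\le\frac{\|J\|\,D_2}{1-\|J\|},$$

where $m_\nu$ and $m_\mu$ are the conditional means of $\sigma$. The last step uses Pinsker's inequality for each spin, and the superadditivity of relative entropy with respect to a product law. Hence $D_2\ge(1-\|J\|)D(\nu\|\mu)$.

Now fix $y$. Write the conditional divergence as $\sum_id_i$, where $d_i$ is the chain-rule term of $\sigma_i$ given $\sigma_1,\dots,\sigma_{i-1}$. Suppose that only the spins in a set $S$ are kept and the others are resampled. By convexity, the divergence becomes at most $\sum_{i\in S}d_i$.

Each spin is kept with probability at most $1/4$, so averaging over $S$ gives

$$D(\nu P\|\mu)\le D_1+\tfrac14D_2\le\left(1-\tfrac34(1-\|J\|)\right)D(\nu\|\mu).$$

Finally, $D(U\|\mu)\le N/2$, because $0\le\sigma^{\mathsf T}J\sigma\le N$. ∎

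### 4.3 The intensity of an equilibrium configuration

A uniform configuration has mean intensity $\|T\|_F^2$. We define the *gain* of a law $\nu$ as

$$G(\nu)=\frac{\mathbb E_\nu\|T\sigma\|^2-\|T\|_F^2}{\eta N}\in[-1,1].$$

Every accurate simulator must achieve a positive gain, as the next lemma shows. Let $J^\circ$ be $J$ with its diagonal set to zero.

**Lemma 2.** *For every $\nu$,*

$$\frac L2\,G(\nu)\ge\frac{3\|J^\circ\|_F^2}{32(2+L)N}-\frac{D(\nu\|\mu)}N.$$

*Proof.* Put $W(\sigma)=\sigma^{\mathsf T}J^\circ\sigma/2$ and $\psi=\ln\mathbb E_Ue^W$. Then $\mathbb E_\nu W=LNG(\nu)/2$, and

$$D(\nu\|\mu)=D(\nu\|U)-\mathbb E_\nu W+\psi. \tag{8}$$

So $\mathbb E_\nu W\ge\psi-D(\nu\|\mu)$, and it suffices to bound $\psi$ from below.

Averaging over a random subset shows that some set $S$ has $\sum_{i\in S,\,j\notin S}J_{ij}^2\ge\|J^\circ\|_F^2/4$. Build a trial law by drawing the spins in $S$ uniformly. For $j\notin S$, put $r_j=\sum_{i\in S}J_{ji}\sigma_i$. Then draw these spins independently, with means $m_j=\tanh(cr_j)$, where $c=1/(2+L)$.

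The trial law has divergence at most $c\,\mathbb E\sum_jr_jm_j$ from $U$. We also have $J^\circ\succeq-L$ and $m_j^2\le cr_jm_j$. Since (8) is nonnegative for the trial law,

$$\psi\ge\left(1-\tfrac{cL}2-c\right)\mathbb E\sum_jr_jm_j=\tfrac12\,\mathbb E\sum_jr_jm_j.$$

Let $v_j=\mathbb Er_j^2$. Then $\mathbb Er_j^4\le3v_j^2$ and $v_j\le(J^2)_{jj}-J_{jj}^2\le LJ_{jj}-J_{jj}^2\le L^2/4$. The inequality $x\tanh x\ge x^2-x^4/3$ gives

$$\mathbb Er_jm_j\ge cv_j(1-c^2v_j)\ge\tfrac34cv_j.$$

Summing over $j$ yields $\psi\ge3c\|J^\circ\|_F^2/32$. ∎

For the Gaussian medium, $\|J^\circ\|_F^2/N\to2\alpha\beta^2\theta^2$ in probability. The first term on the right of Lemma 2 therefore tends to

$$\delta_0=\frac{3\alpha\beta^2\theta^2}{16(2+L)}>0. \tag{9}$$

## Chapter 5. Analysis of the photon budget

A *protocol* learns about the medium only through exposures, of which it makes an arbitrary finite number. It then outputs a configuration $\sigma$. Its memory and computing power are unlimited.

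### 5.1 Every protocol needs $\Omega(N)$ photons

In this section the protocol may send any quantum state, in either direction, and may perform any quantum operation between exposures. The sample is the pure-loss channel with matrix $T$ or $T^{\mathsf T}$.

The gauge symmetry of the spin glass turns the problem into that of learning a hidden string. We then use the Fourier-counting idea of quantum query complexity [15, 16]. Let $h$ be the binary entropy in nats, and put $h_*(p)=h(\min\{p,1/2\})$.

**Theorem 4.** *Fix $T$ with $\|T\|^2\le\eta$. Let the medium be $T_x=T\,\mathrm{diag}(x)$, with $x$ uniform in $\{\pm1\}^N$. If a protocol injects $n$ photons on average and has mean gain $G\ge0$, then*

$$h_*(\eta n/N)\ge G^2/8.$$

*Proof.* We bound the mutual information $I(x;\sigma)$ from both sides.

*Lower bound.* Let $\nu$ be the law of $s=(x_i\sigma_i)_i$. Since $T_x\sigma=Ts$, this law has gain $G$ for the medium $T$. With $H$ the Shannon entropy,

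$$I(x;\sigma)=N\ln2-H(s\mid\sigma)\ge N\ln2-H(s)=D(\nu\|U).$$

Let $Q=\mathrm{Re}(T^\dagger T)/\eta$, so that $0\preceq Q\preceq I$, and take $0\le\lambda\le1/4$. Gaussian linearisation and $\cosh t\le e^{t^2/2}$ give

$$\mathbb E_Ue^{\lambda s^{\mathsf T}Qs}\le\det(I-2\lambda Q)^{-1/2}\le e^{\lambda\,\mathrm{tr}\,Q+2\lambda^2N}.$$

The variational formula for relative entropy gives $D(\nu\|U)\ge N(\lambda G-2\lambda^2)$. The choice $\lambda=G/4$ yields $I(x;\sigma)\ge NG^2/8$.

*Upper bound.* A forward pass factors into a uniform loss of transmittance $\eta$, the phase mask $\prod_ix_i^{\hat n_i}$, and the contraction $T/\sqrt\eta$. Here $\hat n_i$ is the photon number at pixel $i$. A backward pass factors into $T^{\mathsf T}$ followed by the same mask. On average, at most $\eta n$ photons therefore cross the mask.

Purify all operations, including the losses. Store $x$ in a register of $N$ qubits, each initially in the uniform superposition $|+\rangle$. Only the mask acts on this register. It exchanges $|+\rangle$ and $|-\rangle$ on qubit $i$ precisely when $\hat n_i$ is odd.

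Let $p_i$ be the weight of $|-\rangle$ on qubit $i$. One use of the mask increases $p_i$ by at most $\Pr(\hat n_i\text{ odd})\le\langle\hat n_i\rangle$. At the end, $\sum_ip_i\le\eta n$.

The joint state is pure, so the $x$-averaged state of the rest of the system has the same entropy as the register. Holevo's bound [17] states that $I(x;\sigma)$ is at most this entropy. Subadditivity and concavity give

$$I(x;\sigma)\le\sum_ih(p_i)\le Nh_*(\eta n/N).\qquad∎$$

### 5.2 One-sided laser protocols need $\Omega(N^2)$ photons

A *one-sided laser protocol* sends coherent amplitudes $q_1,q_2,\dots$ forwards, each chosen from the record of earlier outcomes. It may store the outgoing light and measure it in any way, including jointly across exposures. It has *budget* $n$ if $\sum_k\|q_k\|^2\le n$ for every record.

Fix a complete record $\omega$, which includes all random choices and the output. The amplitudes $q_k$ are then fixed. The record has probability $\|K_\omega|Tq_1,Tq_2,\dots\rangle\|^2$, where the Kraus operator $K_\omega$ does not depend on $T$. Since $e^{\|z\|^2/2}|z\rangle$ is an entire function of $z$, this probability has the form

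$$p_\omega(T)=e^{-\sum_k\|Tq_k\|^2}\,\|\Phi_\omega(T)\|^2, \tag{10}$$

with $\Phi_\omega$ entire and vector-valued. For continuous outcomes, such as homodyne readings, (10) holds for the density.

The coherent states $|Tq_k\rangle$ exist for every complex matrix $T$, contraction or not. So do the probabilities $p_\sigma(T)$ of the outputs, and they sum to one.

The key fact is that a weak random perturbation of the medium cannot make any output much less likely.

**Lemma 3.** *Consider a protocol with budget $n$. Let $\hat u\in\mathbb C^M$ be a unit vector, and let $d\sim\mathcal{CN}(0,sI_N)$. For every $T$ and $\sigma$,*

$$p_\sigma(T)\le e^{sn}\,\mathbb E_d\,p_\sigma(T+\hat ud^{\mathsf T}).$$

*Proof.* Put $V=\hat ud^{\mathsf T}$ and $c=\sum_k\langle Tq_k,Vq_k\rangle$. For $|z|=1$, equation (10) gives

$$p_\omega(T+zV)=e^{-\sum_k\|Tq_k\|^2-\sum_k|d^{\mathsf T}q_k|^2}\,\left\|e^{-zc}\,\Phi_\omega(T+zV)\right\|^2.$$

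The function inside the norm is entire in $z$. Its mean squared norm on the unit circle is therefore at least its squared norm at $z=0$.

The law of $d$ is invariant under multiplication by $z$. Using this and Jensen's inequality,

$$\mathbb E_d\,p_\omega(T+V)\ge p_\omega(T)\,\mathbb E_d\,e^{-\sum_k|d^{\mathsf T}q_k|^2}\ge p_\omega(T)\,e^{-sn}.$$

Now sum over the records with output $\sigma$. ∎

**Theorem 5.** *Let the entries of $T$ be independent $\mathcal{CN}(0,\theta/N)$ variables, with any $M$ and $N$. Let $\varepsilon,g>0$. Every one-sided laser protocol with budget $n\le\varepsilon^3N^2/\theta$ satisfies*

$$\Pr\left[\|T\sigma\|^2\ge(1+\varepsilon)(1+g)\,\theta M\right]\le\exp\left(2\varepsilon N-M[g-\ln(1+g)]\right).$$

Here $\theta M$ is the mean intensity of a configuration chosen without looking at the medium.

*Proof.* Put $v=\theta/N$ and $X=\|T\sigma\|^2/\theta$, and let $\lambda>0$. For an auxiliary $u\sim\mathcal{CN}(0,I_M)$,

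$$e^{\lambda X}=\mathbb E_u\,e^{2\sqrt{\lambda/\theta}\,\mathrm{Re}\langle u,T\sigma\rangle}.$$

For fixed $u$ and $\sigma$, the exponential on the right shifts the mean of the Gaussian matrix $T$. Define $\hat u=u/\|u\|$ and $w_\sigma=v\sqrt{\lambda/\theta}\,\|u\|\,\sigma$, so that $\|w_\sigma\|^2=v\lambda\|u\|^2$. Completing the square gives

$$\mathbb E\,e^{\lambda X}=\mathbb E_u\,e^{\lambda\|u\|^2}\sum_\sigma\mathbb E_T\,p_\sigma(T+\hat uw_\sigma^{\mathsf T}). \tag{11}$$

Apply Lemma 3 with $s=v/\varepsilon^2$, for which $sn\le\varepsilon N$. At the cost of a factor $e^{\varepsilon N}$, this replaces $w_\sigma$ by a random vector $z\sim\mathcal{CN}(w_\sigma,sI)$.

We have $\|z\|^2\le(1+\varepsilon)\|z-w_\sigma\|^2+(1+1/\varepsilon)\|w_\sigma\|^2$. Hence the density of $z$ is at most the density of $\mathcal{CN}(0,(1+\varepsilon)sI)$ multiplied by

$$(1+\varepsilon)^N\,e^{\|w_\sigma\|^2/(\varepsilon s)}\le e^{\varepsilon N+\varepsilon\lambda\|u\|^2}.$$

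This centred Gaussian does not depend on $\sigma$. Under it, the probabilities $p_\sigma$ sum to one. For $(1+\varepsilon)\lambda<1$, equation (11) therefore gives

$$\mathbb E\,e^{\lambda X}\le e^{2\varepsilon N}\,\mathbb E_u\,e^{(1+\varepsilon)\lambda\|u\|^2}=e^{2\varepsilon N}\left(1-(1+\varepsilon)\lambda\right)^{-M}.$$

Choose $(1+\varepsilon)\lambda=g/(1+g)$ and apply Markov's inequality. ∎

Backward pulses escape this argument. In Lemma 3, a backward amplitude $q$ aligned with the conjugate of $\hat u$ would contribute $\|d\|^2\|q\|^2$ to the exponent. On average this is $N$ times the contribution of a forward pulse.

The number of exposures is bounded by the usual rotation-invariance argument for matrix–vector queries.

**Lemma 4.** *Let $T$ be as in Theorem 5. If a one-sided laser protocol makes at most $k<N$ exposures, then $\|T\sigma\|^2\le\theta\|Y\|^2$, where $Y$ is an $M\times(k+1)$ standard complex Gaussian matrix.*

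*Proof.* Give the controller the exact vectors $Tq_j$, from which it can prepare the outgoing light itself. Treat $\sigma$ as one more query. Orthonormalise the queries in order, inserting a new direction whenever one is redundant.

Each new direction is determined by the past and is orthogonal to the earlier ones. Its image under $T$ is therefore a fresh $\mathcal{CN}(0,(\theta/N)I_M)$ vector. These images are the columns of $\sqrt{\theta/N}\,Y$. The vector $\sigma$ has norm $\sqrt N$ and lies in the span of the $k+1$ directions. ∎

### 5.3 The cost of a simulation

Take the Gaussian medium with $\theta(1+\sqrt\alpha)^2<\eta\le1$. Condition it on the event $\|T\|^2\le\eta$, whose probability tends to one by (2). Costs are averaged over the medium and the run.

Call a protocol *$\delta$-accurate* if its output law satisfies $D(\nu\|\mu)\le\delta N$ with probability tending to one over the medium. This means that its excess free energy per spin is at most $\delta/\beta$.

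**Theorem 6.** *Fix $\alpha,\theta,\eta,\beta>0$ as above and $0<\delta<\delta_0$, with $\delta_0$ given by (9).*

1. *Every $\delta$-accurate protocol uses $\Omega(N)$ photons.*
2. *Every $\delta$-accurate one-sided laser protocol uses $\Omega(N^2)$ photons and $\Omega(N)$ exposures.*
3. *If $\beta\theta(1+\sqrt{2\alpha})^2<1$, these bounds are attained. Algorithm 1 is $\delta$-accurate with $O(1)$ exposures and $O(N)$ photons. The variant of section 3.2 is $\delta$-accurate with $O(N)$ exposures and $O(N^2)$ photons.*

*Proof.* By Lemma 2, a $\delta$-accurate protocol has mean gain at least some constant $G_0>0$ for large $N$.

For part 1, the law of the medium is invariant under $T\to T_x$. Apply Theorem 4 to each orbit and average. The function $h_*$ is concave and $G\mapsto\max(G,0)^2$ is convex, so $h_*(\eta n/N)\ge G_0^2/8$.

For part 2, the gain of a single output is at most one. It therefore exceeds $G_0/2$ with probability at least $G_0/2$. Let $\bar n$ be the mean photon cost, and stop the protocol before it exceeds the budget $4\bar n/G_0$. By Markov's inequality, this changes the output with probability at most $G_0/4$.

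Since $\|T\|_F^2=(1+o(1))\theta M$, there is a constant $g>0$ such that the stopped protocol reaches $\|T\sigma\|^2\ge(1+g)^2\theta M$ with probability at least $G_0/4-o(1)$. Fix $\varepsilon<\min\{g,\ \alpha[g-\ln(1+g)]/2\}$. For large $N$, Theorem 5 forces

$$4\bar n/G_0>\varepsilon^3N^2/\theta.$$

The same stopping argument applies to exposures. If $k\le\kappa N$, Lemma 4 and the norm asymptotics of section 1.1 bound the intensity by $(1+o(1))(1+\sqrt{\kappa/\alpha})^2\theta M$ in probability. For a small enough constant $\kappa$, this is below $(1+g)^2\theta M$.

For part 3, equation (2) keeps $\|J\|$ bounded away from one, with probability tending to one. By Proposition 3, a number of sweeps independent of $N$ suffices. Theorem 1 and section 3.2 give the cost of each sweep. ∎

The lower bounds also hold for any fixed total-variation error below $2\delta_0/L$, because such an error changes the gain by at most the same amount. Under the condition of part 3, Pinsker's inequality shows that Algorithm 1 reaches total-variation error $\epsilon$ with $O(\log(N/\epsilon))$ exposures and $O(N\log(N/\epsilon))$ photons.

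## Chapter 6. Conclusions and perspectives

The proposal of [1] moved the evaluation of the energy into the optics, at a cost of $N$ noisy exposures per sweep. With a phase-conjugate return pass, a sweep takes two exposures and a bounded number of photons per spin. Shot noise then causes no error in the equilibrium distribution.

The return pass is necessary for this scaling. At fixed laser power, any one-sided machine needs an illumination time of order at least $N^2$ to equilibrate a random medium. At high temperature, the two-sided machine needs a time of order $N$, and nonclassical light cannot improve that order.

The scheme does not remove glassy slowing down, which by Theorem 2 it shares with Glauber dynamics. Three questions remain open:

- For total-variation accuracy, a factor $\log N$ separates our upper and lower bounds on the photon number.
- Theorem 5 assumes laser light, and we have not extended it to entangled one-sided probes.
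- The constant in Theorem 2 grows exponentially with $\|J\|$, which matters in practice at low temperature.

## Bibliography

[1] E. Hörmann, *Optical spin glasses: a new model for glassy systems*, arXiv:2010.13400.

[2] M. Leonetti, E. Hörmann, L. Leuzzi, G. Parisi and G. Ruocco, *Optical computation of a spin glass dynamics with tunable complexity*, PNAS 118 (2021); arXiv:2006.08378.

[3] D. Pierangeli, M. Rafayelyan, C. Conti and S. Gigan, *Scalable spin-glass optical simulator*, Phys. Rev. Applied 15, 034087 (2021).

[4] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer (2010), chapter 5.

[5] C. Roques-Carmes et al., *Heuristic recurrent algorithms for photonic Ising machines*, Nat. Commun. 11, 249 (2020).

[6] L. Luo et al., *Photonic restricted Boltzmann machine for content generation tasks*, Phys. Rev. X 16, 011071 (2026).

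[7] R. Z. Wang et al., *Precision, memory and read-out design for measurement-driven photonic optimization*, arXiv:2612.10119.

[8] M. Jang, C. Yang and I. M. Vellekoop, *Optical phase conjugation with less than a photon per degree of freedom*, Phys. Rev. Lett. 118, 093902 (2017).

[9] J. Martens and I. Sutskever, *Parallelizable sampling of Markov random fields*, AISTATS (2010).

[10] Y. Chen and R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, FOCS (2022).

[11] D. M. Ceperley and M. Dewing, *The penalty method for random walks with uncertain energies*, J. Chem. Phys. 110, 9812 (1999).

[12] OpenAI, *A spectral gap throughout the high-temperature Sherrington–Kirkpatrick phase*, preprint (2026), github.com/openai/math.

[13] R. Bauerschmidt and T. Bodineau, *A very simple proof of the LSI for high temperature spin systems*, J. Funct. Anal. 276, 2582 (2019).

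[14] D. Bakry and M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, 177 (1985).

[15] E. Farhi, J. Goldstone, S. Gutmann and M. Sipser, *Bound on the number of functions that can be distinguished with k quantum queries*, Phys. Rev. A 60, 4331 (1999).

[16] M. Zhandry, *How to record quantum queries, and applications to quantum indifferentiability*, CRYPTO (2019).

[17] A. S. Holevo, *Bounds for the quantity of information transmitted by a quantum communication channel*, Probl. Inf. Transm. 9, 177 (1973).
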